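\documentclass[11pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\Hig}{\mathrm{Higgs}}
\newcommand{\Vect}{\mathrm{Vect}}
\DeclareMathOperator{\QCoh}{QCoh}
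\DeclareMathOperator{\IndCoh}{IndCoh}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\ShvCat}{ShvCat}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator*{\colim}{colim}

\title[Sheaves on non-quasi-compact stacks]{Dualizability and the K\"unneth formula for non-quasi-compact stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when the dg-category of quasi-coherent sheaves on an algebraic stack is dualizable, without assuming quasi-compactness. For stacks locally of finite type with affine diagonal in characteristic zero, this happens if and only if every irreducible component is quasi-compact. The same condition is equivalent to $1$-affineness. In particular, the stack of $G$-bundles on a curve has neither property when $G$ is a non-abelian connected reductive group.

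We prove that quasi-coherent sheaves nevertheless take fiber products to tensor products on all such stacks which are countable unions of quasi-compact open substacks. This extends the formulas of Ben-Zvi--Francis--Nadler for tensor products, traces and centers to moduli stacks of bundles and Higgs bundles.

Countability cannot be dropped. The K\"unneth formula fails for the square of a smooth separated complex surface, and for an explicit pair of smooth non-separated curves it is independent of ZFC.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Overview}
This paper settles three finiteness questions about the category $\QCoh(\X)$ of an algebraic stack $\X$ which is not quasi-compact. Is this category dualizable? Is $\X$ \emph{$1$-affine}, that is, are sheaves of categories on $\X$ the same as module categories over $\QCoh(\X)$? Does the \emph{K\"unneth formula} hold, that is, is the external product
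\begin{align}\label{intro:T}
\QCoh(\X)\otimes\QCoh(\Y)\to\QCoh(\X\times\Y)
\end{align}
an equivalence?

For quasi-compact stacks the answers are positive, by work of Ben-Zvi--Francis--Nadler~\cite{BFN}, Drinfeld--Gaitsgory~\cite{DG1} and Gaitsgory~\cite{Gai}. These results do not apply to the stacks $\Bun_G$ and $\Hig_G$ of $G$-bundles and $G$-Higgs bundles on a smooth projective curve. To our knowledge all three questions were open for these stacks. The first two have negative answers, while the third has a positive one.

\begin{thm}\emph{(Corollary~\ref{cor:bun})}\label{intro:bun}
Let $G$ be a connected reductive group which is not a torus, and let $\X$ be a connected component of $\Bun_G$ or of $\Hig_G$. Then $\QCoh(\X)$ and $\IndCoh(\X)$ are not dualizable, and $\X$ is not $1$-affine. Nevertheless,
\begin{align*}
\QCoh(\X)\otimes\QCoh(\X)\stackrel{\sim}{\to}\QCoh(\X\times\X).
\end{align*}
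\end{thm}

The base field $k$ is algebraically closed of characteristic zero throughout. Stacks have affine diagonal and satisfy the local finiteness conditions of Subsection~\ref{subsec:conv}. Theorem~\ref{intro:bun} is a consequence of three general results.

\vspace{2mm}
{\bf (i) A topological criterion.} Dualizability and $1$-affineness are both equivalent to the quasi-compactness of all irreducible components (Theorem~\ref{intro:crit}).

\vspace{2mm}
{\bf (ii) The K\"unneth formula.} The functor \eqref{intro:T} and its relative version are equivalences under a countability hypothesis alone (Theorem~\ref{intro:kun}).

\vspace{2mm}
{\bf (iii) Counterexamples.} Without that hypothesis, the functor \eqref{intro:T} can fail to be full, even for smooth separated schemes (Theorem~\ref{intro:fail}). This is also how we prove the negative half of (i).

\subsection{Dualizability and 1-affineness}
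The precise form of (i) is the following.

\begin{thm}\emph{(Theorem~\ref{thm:crit})}\label{intro:crit}
For a stack $\X$, the following conditions are equivalent:
\begin{enumerate}
\item every irreducible component of $\X$ is quasi-compact;
\item $\IndCoh(\X)$ is compactly generated;
\item $\IndCoh(\X)$ is dualizable;
\item $\QCoh(\X)$ is dualizable;
\item $\X$ is $1$-affine;
\item the functor \eqref{intro:T} is an equivalence for every stack $\Y$.
\end{enumerate}
\end{thm}

For example, an infinite chain of projective lines satisfies these conditions. A smooth connected stack satisfies them only if it is quasi-compact.

\subsection{The K\"unneth formula}
We call a stack \emph{$\sigma$-quasi-compact} if it is a countable union of quasi-compact open substacks. The stacks $\Bun_G$ and $\Hig_G$ are of this kind.

\begin{thm}\emph{(Theorem~\ref{thm:kun}, Corollary~\ref{cor:rel})}\label{intro:kun}
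For morphisms $\X\to\Z\leftarrow\Y$ of $\sigma$-quasi-compact stacks, the natural functors
\begin{align*}
\IndCoh(\X)\otimes\IndCoh(\Y)&\to\IndCoh(\X\times\Y),\\
\QCoh(\X)\otimes_{\QCoh(\Z)}\QCoh(\Y)&\to\QCoh(\X\times_{\Z}\Y)
\end{align*}
are equivalences.
\end{thm}

The usual proof of such a formula moves a dualizable factor past a limit. By Theorem~\ref{intro:crit}, no such factor is available here. We instead extend coherent complexes from one quasi-compact open substack to the next, in both variables at once. A formula for functionals on a tensor product (Lemma~\ref{lem:formula}) shows that these extensions compute restrictions of objects of the abstract tensor product.

\subsection{Counterexamples to the K\"unneth formula}
For a cardinal $\kappa$, let $L_\kappa$ be the affine line with $\kappa$ origins. The \emph{bounding number} $\mathfrak b$ is the least cardinality of a set of functions $\NN\to\NN$ which are not all eventually dominated by one function.

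\begin{thm}\emph{(Example~\ref{ex:prufer}, Proposition~\ref{prop:lines})}\label{intro:fail}
\begin{enumerate}
\item There is a smooth, connected, separated $\mathbb C$-scheme $\X=\Y$ of dimension two for which \eqref{intro:T} is not full.
\item For $\X=L_{\aleph_0}$ and $\Y=L_\kappa$, the functor \eqref{intro:T} is an equivalence if and only if $\kappa<\mathfrak b$.
\end{enumerate}
\end{thm}

One has $\aleph_1\le\mathfrak b\le 2^{\aleph_0}$, and Martin's axiom implies $\mathfrak b=2^{\aleph_0}$, see~\cite{Bla}. Hence, if ZFC is consistent, it does not decide the K\"unneth formula for $L_{\aleph_0}\times L_{\aleph_1}$.

\subsection{Relation to earlier work}
The closest earlier result is due to P\u adurariu--Toda~\cite[\S 7.8]{PT}. For $G=\mathrm{GL}_r$ with $r\geq 2$, they prove that $\IndCoh(\Hig_G)$ is not compactly generated, and they note that the same holds for $\QCoh(\Hig_G)$ and $\QCoh(\Bun_G)$. Their proof uses that a locally finite direct sum is also a product, and we use this device in Section~\ref{sec:fail}. Their result does not decide dualizability, since a non-zero dualizable category may have no non-zero compact objects. Sheaves on the real line are an example.

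The behavior of D-modules is different. Drinfeld--Gaitsgory~\cite{DG2} prove that D-modules on $\Bun_G$ are compactly generated, and they also construct a smooth non-quasi-compact scheme on which D-modules are not. For Noetherian stacks in positive characteristic, dualizability of $\QCoh$ is governed by stabilizer groups, by work of Stefanich~\cite{Ste}. The obstruction in Theorem~\ref{intro:crit} involves only the topological space.

Two known ideas lie behind our arguments, although we do not need the corresponding theorems. One is the characterization of dualizable categories by Grothendieck's axiom AB6, see~\cite{Efi}, which explains the appearance of the poset $\NN^{\NN}$. The other is the Mittag-Leffler procedure for countable limits, familiar from completed tensor products of Fr\'echet spaces.

\subsection{Future directions}
We leave two questions open.
\begin{enumerate}
\item We do not determine the category of continuous functors from $\QCoh(\Bun_G)$ to $\Vect$. A natural candidate is the colimit of the categories $\QCoh(U)$ under push-forward, for quasi-compact open $U\subset\Bun_G$.
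\item We do not know whether \eqref{intro:T} is an equivalence whenever $\X$ is $\sigma$-quasi-compact and $\Y$ is covered by fewer than $\mathfrak b$ quasi-compact open substacks.
\end{enumerate}

\section{Preliminaries}
This section fixes conventions, states the known results that we need, and proves a formal lemma on tensor products.

\subsection{Conventions on stacks}\label{subsec:conv}
A \emph{stack} means a derived Artin stack over $k$ which is locally almost of finite type, has affine diagonal, and whose structure sheaf is cohomologically bounded on each quasi-compact open substack. Classical Artin stacks locally of finite type with affine diagonal are examples.

The topological space of a stack is locally Noetherian, so every open immersion $j$ is a quasi-compact morphism. For both $\QCoh$ and $\IndCoh$, the functor $j_*$ is therefore continuous and fully faithful, and it satisfies base change and the projection formula.

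A family of points of $\X$ is \emph{discrete} if each quasi-compact open substack contains only finitely many members of it. An open set meets the closure of a point only if it contains the point. So the closures of the points in a discrete family form a locally finite family.

\begin{lemma}\label{lem:top}
Let $\X$ be a stack.
\begin{enumerate}
\item If all irreducible components of $\X$ are quasi-compact, then every quasi-compact open subset has quasi-compact closure.
\item A closed subset $W$ which is not quasi-compact contains a discrete sequence $(z_n)_{n\in\NN}$.
\end{enumerate}
\end{lemma}
\begin{proof}
A quasi-compact open subset is Noetherian, so it lies in a finite union of irreducible components of $\X$. This gives (1). For (2), choose quasi-compact open subsets $U_0\subset U_1\subset\cdots$ and points $z_n\in W\cap(U_{n+1}\setminus U_n)$. If $U$ is a quasi-compact open subset, the chain $U\cap U_n$ stabilizes. Hence $z_n\notin U$ for $n\gg 0$.
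\end{proof}

\subsection{Notations for dg-categories}
We follow~\cite{GR}. Large dg-categories are presentable, \emph{continuous} functors preserve colimits, and $\otimes$ is the Lurie tensor product over $\Vect$. We write $\Hom$ for the complex of morphisms. Compactly generated categories are dualizable, and so are retracts of dualizable categories by continuous functors. Tensoring with a dualizable category preserves limits of dg-categories.

\subsection{Notations for sheaves}
With $U$ running over the quasi-compact open substacks of $\X$, we have
\begin{align}\label{eq:lim}
\QCoh(\X)=\lim_U\QCoh(U),\qquad \IndCoh(\X)=\lim_U\IndCoh(U).
\end{align}
A family of objects $H_i$ is \emph{locally finite} if only finitely many of them are non-zero on each $U$. Computing $\Hom$ by \eqref{eq:lim} shows that for such a family
\begin{align}\label{eq:sumprod}
\bigoplus_i H_i\stackrel{\sim}{\to}\prod_i H_i.
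\end{align}

There are continuous functors
\begin{align}\label{eq:retract}
\QCoh(\X)\stackrel{\Xi}{\to}\IndCoh(\X)\stackrel{\Psi}{\to}\QCoh(\X),\qquad \Psi\circ\Xi\simeq\mathrm{id},
\end{align}
compatible with restriction to open substacks. Here $\Xi$ is the action on the object $\cO_\X$, which is coherent on each $U$, see~\cite[\S 3.2, \S 4.3]{DG1}.

Let $\ShvCat(\X)$ be the limit, over affine schemes $S\to\X$, of the $\infty$-categories of $\QCoh(S)$-module categories. The functor
\begin{align*}
\Loc\colon\QCoh(\X)\text{-}\mathrm{mod}\to\ShvCat(\X),\qquad \cM\mapsto\big(\cM\otimes_{\QCoh(\X)}\QCoh(S)\big)_S
\end{align*}
has a right adjoint $\mathbf\Gamma$, given by the limit over $S$. The stack $\X$ is \emph{$1$-affine} if $\Loc$ is an equivalence.

\begin{thm}\emph{(\cite{DG1,Gai,GR})}\label{thm:known}
Let $U$ and $V$ be quasi-compact stacks.
\begin{enumerate}
\item The category $\IndCoh(U)$ is compactly generated, its compact objects are $\Coh(U)$, and $\IndCoh(U)\otimes\IndCoh(V)\simeq\IndCoh(U\times V)$.
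\item The category $\QCoh(U)$ is dualizable.
\item The stack $U$ is $1$-affine.
\end{enumerate}
Moreover, if $\X$ is any stack with $\QCoh(\X)$ dualizable, then \eqref{intro:T} is an equivalence for every $\Y$.
\end{thm}

Part (1) is \cite[Theorem~3.3.5, Proposition~3.4.2, Corollary~4.2.3]{DG1}, part (2) is \cite[Theorem~4.3.1]{DG1}, and part (3) is \cite[Theorem~2.2.6]{Gai}. The last assertion is \cite[Chapter~3, Proposition~3.1.7]{GR}.

\subsection{Functionals on tensor products}
A \emph{functional} on $\cC$ is a continuous functor $\phi\colon\cC\to\Vect$. A \emph{presentation} of $\phi$ is a small cofiltered diagram $(P_i)$ in $\cC$ with an isomorphism
\begin{align*}
\colim_i\Hom(P_i,-)\stackrel{\sim}{\to}\phi.
\end{align*}
The objects $P_i$ are not required to be compact.

\begin{lemma}\label{lem:formula}
Let $\phi$ and $\psi$ be functionals on $\cC$ and $\cD$.
\begin{enumerate}
\item For every large enough regular cardinal $\tau$, the pairs $(P,x)$, where $P$ is $\tau$-compact and $x\colon k\to\phi(P)$, form a presentation of $\phi$.
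\item For any presentations $(P_i)$ of $\phi$ and $(Q_j)$ of $\psi$, and any $\Phi\in\cC\otimes\cD$, the natural map
\begin{align*}
\colim_{i,j}\Hom_{\cC\otimes\cD}(P_i\otimes Q_j,\Phi)\to(\phi\otimes\psi)(\Phi)
\end{align*}
is an isomorphism.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $\tau$ such that $\cC$ and $\cD$ are generated under $\tau$-filtered colimits by their subcategories $\cC^\tau$ and $\cD^\tau$ of $\tau$-compact objects.

(1) The category of pairs has finite limits because $\phi$ is exact, so it is cofiltered. The map $\colim\Hom(P,-)\to\phi$ is an isomorphism on $\cC^\tau$ by the Yoneda lemma. Both sides preserve $\tau$-filtered colimits, so it is an isomorphism on $\cC$.

(2) Enlarge $\tau$ so that all $P_i$ and $Q_j$ are $\tau$-compact. The colimit functors $\Ind(\cC^\tau)\to\cC$ and $\Ind(\cD^\tau)\to\cD$ are localizations, meaning that their right adjoints are fully faithful. Their tensor product
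\begin{align*}
L\colon\Ind(\cC^\tau)\otimes\Ind(\cD^\tau)\to\cC\otimes\cD
\end{align*}
is again a localization, see the proof of \cite[Proposition~4.8.1.15]{HA}. For $\Phi'$ in the source of $L$, consider the map
\begin{align*}
\colim_{i,j}\Hom(P_i\otimes Q_j,\Phi')\to(\phi\otimes\psi)(L\Phi').
\end{align*}
Both sides are continuous in $\Phi'$, since $P_i\otimes Q_j$ is compact in the source of $L$. For a generator $\Phi'=P\otimes Q$, the map is the tensor product of the two presentations evaluated at $P$ and $Q$. Hence it is an isomorphism for all $\Phi'$. Now let $\Phi'$ be the image of $\Phi$ under the right adjoint of $L$. Then $L\Phi'=\Phi$, and the claim follows by adjunction.
\end{proof}

\section{The K\"unneth formula}\label{sec:kun}
The goal of this section is Theorem~\ref{intro:kun}. The stacks $\X$ and $\Y$ are $\sigma$-quasi-compact, and we fix exhaustions
\begin{align*}
U_0\subset U_1\subset\cdots\subset\X,\qquad V_0\subset V_1\subset\cdots\subset\Y
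\end{align*}
by quasi-compact open substacks.

\subsection{Locally coherent extensions}
\begin{defn}
An object of $\IndCoh(\X)$ is \emph{locally coherent} if its restriction to every quasi-compact open substack is coherent. Let $U\subset\X$ be a quasi-compact open substack and $M\in\Coh(U)$. We write $\cI_\X(M)$ for the essentially small $\infty$-category of locally coherent objects $P$ equipped with an isomorphism $P|_U\simeq M$.
\end{defn}

The next lemma is proved in Subsection~\ref{subsec:ext}.

\begin{lemma}\label{lem:ext}
For $A\in\IndCoh(\X)$, every map $M\to A|_U$ is the restriction of a map $P\to A$ with $P\in\cI_\X(M)$.
\end{lemma}

\begin{cor}\label{cor:pres}
The category $\cI_\X(M)$ is cofiltered, and it is a presentation of the functional $A\mapsto\Hom_U(M,A|_U)$. In particular, locally coherent objects generate $\IndCoh(\X)$.
\end{cor}
\begin{proof}
Given a finite diagram in $\cI_\X(M)$, let $A$ be its limit in $\IndCoh(\X)$. The diagram is constant on $U$, so there is a diagonal map $M\to A|_U$. An extension of this map is a cone over the diagram in $\cI_\X(M)$. Thus $\cI_\X(M)$ is cofiltered.

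For any $A$, the map $\colim_P\Hom(P,A)\to\Hom_U(M,A|_U)$ is surjective on cohomology by Lemma~\ref{lem:ext}. Suppose that $a\colon P\to A$ vanishes on $U$. Then $M\simeq P|_U$ lifts to $\fib(a)|_U$. Extending this lift gives a morphism $P'\to P$ in $\cI_\X(M)$ whose composition with $a$ is zero. This proves injectivity.

Finally, suppose that $\Hom(P,A)=0$ for all locally coherent $P$. Then $A|_U=0$ for every $U$, by what we have just proved and Theorem~\ref{thm:known}~(1).
\end{proof}

By Theorem~\ref{thm:known}~(1), the external product is the functor
\begin{align*}
T\colon\IndCoh(\X)\otimes\IndCoh(\Y)\to{}&\lim_n\IndCoh(U_n)\otimes\IndCoh(V_n)\\
&=\IndCoh(\X\times\Y).
\end{align*}
We write $P\boxtimes Q$ for $T(P\otimes Q)$.

\begin{prop}\label{prop:restr}
Let $M\in\Coh(U_n)$ and $N\in\Coh(V_n)$. For every $\Phi$ in the source of $T$, restriction induces an isomorphism
\begin{align*}
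\colim_{P\in\cI_\X(M),\ Q\in\cI_\Y(N)}\Hom(P\otimes Q,\Phi)\stackrel{\sim}{\to}\Hom_{U_n\times V_n}(M\boxtimes N,T\Phi).
\end{align*}
\end{prop}
\begin{proof}
The right-hand side is a functional of $\Phi$. Since $M$ and $N$ are compact, it is the tensor product of the functionals $\Hom_{U_n}(M,-)$ and $\Hom_{V_n}(N,-)$. Now apply Lemma~\ref{lem:formula}~(2) to the presentations from Corollary~\ref{cor:pres}.
\end{proof}

\subsection{External products}
\begin{thm}\label{thm:kun}
For $\sigma$-quasi-compact stacks $\X$ and $\Y$, the functors $T$ and \eqref{intro:T} are equivalences.
\end{thm}
\begin{proof}
Let $R$ be the right adjoint of $T$. The proof has three steps.

\begin{step}
The functor $T$ is conservative.
\end{step}
Suppose that $T\Phi=0$. Fix a locally coherent object $Q$ on $\Y$, and let $A\in\IndCoh(\X)$ represent the functor $P\mapsto\Hom(P\otimes Q,\Phi)$. Such objects $Q$ generate $\IndCoh(\Y)$, so it suffices to prove that $A=0$. For this we show that every map $a\colon M\to A|_{U_n}$ with $M\in\Coh(U_n)$ is zero.

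By Lemma~\ref{lem:ext}, the map $a$ extends to $P_n\to A$ with $P_n\in\cI_\X(M)$. We view the extension as a map $x_n\colon P_n\otimes Q_n\to\Phi$, where $Q_n=Q$.

Suppose that $x_l\colon P_l\otimes Q_l\to\Phi$ has been constructed for some $l\geq n$, with $P_l$ and $Q_l$ locally coherent. Apply Proposition~\ref{prop:restr} to $P_l|_{U_l}$ and $Q_l|_{V_l}$. Since $T\Phi=0$, there are maps of locally coherent objects
\begin{align*}
P_{l+1}\to P_l,\qquad Q'\to Q_l,
\end{align*}
which are isomorphisms on $U_l$ and $V_l$ respectively, and such that $x_l$ vanishes on $P_{l+1}\otimes Q'$. Let $Q_{l+1}$ be the cone of $Q'\to Q_l$. The restriction of $x_l$ to $P_{l+1}\otimes Q_l$ then factors through a map
\begin{align*}
x_{l+1}\colon P_{l+1}\otimes Q_{l+1}\to\Phi.
\end{align*}

This produces an inverse system $(P_l)$ and a direct system $(Q_l)$. We have $Q_{l+1}|_{V_l}=0$, hence $\colim_lQ_l=0$. The system $(P_l)$ is eventually constant on each $U_m$. By \eqref{eq:lim}, its limit $P_\infty$ therefore satisfies $P_\infty|_{U_l}\simeq P_l|_{U_l}$ for all $l\geq n$.

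The maps $x_l$ give an element of $\lim_lH^0\Hom(P_\infty\otimes Q_l,\Phi)$. By the Milnor sequence, this group is a quotient of
\begin{align*}
H^0\Hom\big(P_\infty\otimes\colim_lQ_l,\Phi\big)=0.
\end{align*}
So the composition $P_\infty\to P_n\to A$ is zero. Its restriction to $U_n$ is $a$.

\begin{step}
The counit $TRH\to H$ is an isomorphism for every $H\in\IndCoh(\X\times\Y)$.
\end{step}
Apply Proposition~\ref{prop:restr} to $\Phi=RH$. We must show that, for all $n$, $M$ and $N$, the restriction map
\begin{align}\label{eq:counit}
\colim_{P\in\cI_\X(M),\ Q\in\cI_\Y(N)}\Hom(P\boxtimes Q,H)\to\Hom_{U_n\times V_n}(M\boxtimes N,H)
\end{align}
is an isomorphism. If $H$ is a push-forward from $U_n\times V_n$, this holds term by term. Both sides are exact in $H$, so we may assume that $H$ vanishes on $U_n\times V_n$. We then need to show that each map $x\colon P\boxtimes Q\to H$ becomes zero in the colimit.

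For $l\geq n$ we construct the following data, each extending the preceding one:
\begin{itemize}
\item maps $M_l\to P|_{U_l}$ in $\Coh(U_l)$ and $N_l\to Q|_{V_l}$ in $\Coh(V_l)$;
\item a null-homotopy $h_l$ of the composition $M_l\boxtimes N_l\to P\boxtimes Q\to H$ on $U_l\times V_l$.
\end{itemize}
For $l=n$ we take $M_n=M$ and $N_n=N$, and $h_n$ exists because $H$ vanishes there.

Assume the data are given for $l$. For $M'\in\cI_{U_{l+1}}(M_l)$ and $N'\in\cI_{V_{l+1}}(N_l)$, let $F(M',N')$ be the fiber of
\begin{align*}
\Hom_{U_{l+1}\times V_{l+1}}(M'\boxtimes N',H)\to\Hom_{U_l\times V_l}(M_l\boxtimes N_l,H).
\end{align*}
The functor $T$ is an equivalence for the quasi-compact stacks $U_{l+1}$ and $V_{l+1}$. Proposition~\ref{prop:restr} for this pair therefore gives $\colim F(M',N')=0$.

By Lemma~\ref{lem:ext}, we can extend the two given maps to $M'\to P|_{U_{l+1}}$ and $N'\to Q|_{V_{l+1}}$. The pull-back of $x$ together with $h_l$ is a class in $H^0F(M',N')$. This class vanishes after pulling back along some morphisms $M_{l+1}\to M'$ in $\cI_{U_{l+1}}(M_l)$ and $N_{l+1}\to N'$ in $\cI_{V_{l+1}}(N_l)$. Its vanishing says that $h_l$ extends to a null-homotopy $h_{l+1}$, which completes the induction.

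The limits \eqref{eq:lim} are computed by towers, so these successive extensions glue. We obtain morphisms $P'\to P$ in $\cI_\X(M)$ and $Q'\to Q$ in $\cI_\Y(N)$, and a null-homotopy of $P'\boxtimes Q'\to H$. Hence \eqref{eq:counit} is an isomorphism.

\begin{step}
Conclusion.
\end{step}
By Step 2 and the triangle identity, $T$ sends the unit $\Phi\to RT\Phi$ to an isomorphism. By Step 1 the unit is an isomorphism, so $T$ is an equivalence.

By Theorem~\ref{thm:known}, the functor \eqref{intro:T} is identified with
\begin{align*}
\QCoh(\X)\otimes\QCoh(\Y)\to\lim_n\QCoh(U_n)\otimes\QCoh(V_n).
\end{align*}
The functors \eqref{eq:retract} exhibit it as a retract of $T$. A retract of an equivalence is an equivalence.
\end{proof}

\subsection{Fiber products, traces and centers}
The first two parts of the next corollary were proved for perfect stacks in~\cite{BFN}. The third part says that, for a $\sigma$-quasi-compact stack, only non-dualizable modules can obstruct $1$-affineness.

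\begin{cor}\label{cor:rel}
Let $\X\to\Z\leftarrow\Y$ be morphisms of $\sigma$-quasi-compact stacks.
\begin{enumerate}
\item There is an equivalence $\QCoh(\X)\otimes_{\QCoh(\Z)}\QCoh(\Y)\simeq\QCoh(\X\times_\Z\Y)$.
\item The trace and the Drinfeld center of $\QCoh(\Z)$ are both equivalent, as dg-categories, to $\QCoh(\Z\times_{\Z\times\Z}\Z)$.
\item Let $\cM$ be a $\QCoh(\Z)$-module which is dualizable as a dg-category. Then $\cM\simeq\lim_U\cM\otimes_{\QCoh(\Z)}\QCoh(U)$, where $U\subset\Z$ runs over quasi-compact open substacks.
\end{enumerate}
\end{cor}
\begin{proof}
Put $\cC=\QCoh(\Z)$. By Theorem~\ref{thm:kun}, we can regard $\cA=\Delta_*\cO_\Z$ as a commutative algebra in $\cC\otimes\cC$. The diagonal $\Delta$ is affine, so $\cC\simeq\Mod_\cA(\cC\otimes\cC)$. For $\cC$-modules $\cM$ and $\cN$ it follows that
\begin{align}\label{eq:rel}
\cM\otimes_\cC\cN\simeq(\cM\otimes\cN)\otimes_{\cC\otimes\cC}\cC\simeq\Mod_\cA(\cM\otimes\cN).
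\end{align}
The morphism $\X\times_\Z\Y\to\X\times\Y$ is a base change of $\Delta$. So (1) follows from \eqref{eq:rel} and Theorem~\ref{thm:kun}.

The trace is $\cC\otimes_{\cC\otimes\cC}\cC$, and the center is the category of continuous $\cC\otimes\cC$-linear functors $\Mod_\cA(\cC\otimes\cC)\to\cC$. Both are equivalent to $\Mod_\cA(\cC)$, which gives (2).

In the situation of (3) we have $\cM\otimes\cC\simeq\lim_U\cM\otimes\QCoh(U)$. Passing to $\cA$-modules commutes with this limit, and we conclude by \eqref{eq:rel}.
\end{proof}

\section{Failure of the K\"unneth formula}\label{sec:fail}
We now use Lemma~\ref{lem:formula} in the opposite direction. It implies that a map in a tensor product which vanishes generically is killed by a \emph{product} of modifications in the two variables. We exhibit a section on $\X\times\Y$ without this property.

\begin{thm}\label{thm:fail}
Suppose that $\X$ has an irreducible component which is not quasi-compact. Suppose also that some irreducible closed subset of $\Y$ contains a discrete family of $\mathfrak b$ points. Then the functor \eqref{intro:T} is not full.
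\end{thm}
\begin{proof}
Let $W\subset\X$ and $W'\subset\Y$ be the two irreducible closed subsets, with their reduced classical structures. By Lemma~\ref{lem:top}, there is a discrete sequence $(z_n)$ in $W$. Choose a set $B\subset\NN^\NN$ of cardinality $\mathfrak b$ which is not eventually dominated by one function. Index the given points of $W'$ as $(z'_f)_{f\in B}$. Let $I_n\subset\cO_W$ and $J_f\subset\cO_{W'}$ be the ideals of the closures of $z_n$ and $z'_f$.

Choose smooth morphisms $S\to\X$ and $S'\to\Y$ from affine schemes whose images meet $W$ and $W'$. After removing finitely many $z_n$ and renumbering, we may assume that the image of $S$ contains no $z_n$. The functionals $\phi=\Gamma(S,-)$ and $\psi=\Gamma(S',-)$ are t-exact. Define
\begin{align*}
\Phi=\bigoplus_{n\in\NN,\ f\in B}\big(\cO_W/I_n^{f(n)}\big)\otimes\big(\cO_{W'}/J_f^{\,n}\big)\in\QCoh(\X)\otimes\QCoh(\Y).
\end{align*}
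The functional $\phi$ kills the first factor of each summand, so $(\phi\otimes\psi)(\Phi)=0$.

Let $H\in\QCoh(\X\times\Y)$ be the image of $\Phi$. It is a locally finite direct sum. By \eqref{eq:sumprod}, there is a map
\begin{align*}
x\colon\cO_W\boxtimes\cO_{W'}\to H
\end{align*}
all of whose components are the quotient maps. Assume that $x$ is the image of a map $\widetilde x\colon\cO_W\otimes\cO_{W'}\to\Phi$.

Take the presentations of $\phi$ and $\psi$ from Lemma~\ref{lem:formula}~(1), with $\tau$ so large that they contain the pairs $(\cO_W,1)$ and $(\cO_{W'},1)$. By Lemma~\ref{lem:formula}~(2), the class of $\widetilde x$ is zero in the corresponding filtered colimit. Hence there are maps
\begin{align*}
a\colon P\to\cO_W,\qquad a'\colon Q\to\cO_{W'}
\end{align*}
such that $\widetilde x\circ(a\otimes a')=0$, and such that $1$ lies in the images of $H^0\phi(a)$ and $H^0\psi(a')$. By t-exactness, the images of $\cH^0(a)$ and $\cH^0(a')$ are non-zero ideals $\mathfrak a\subset\cO_W$ and $\mathfrak a'\subset\cO_{W'}$.

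By Lemma~\ref{lem:krull} below, there is a function $p\colon\NN\to\NN$ with $\mathfrak a\not\subset I_n^{p(n)}$ for all $n$. By the choice of $B$, some $f\in B$ satisfies $f(n)>p(n)$ for infinitely many $n$. By Lemma~\ref{lem:krull} again, we can take one of these $n$ so large that $\mathfrak a'\not\subset J_f^{\,n}$. Then the two maps
\begin{align*}
P\to\cO_W/I_n^{f(n)},\qquad Q\to\cO_{W'}/J_f^{\,n}
\end{align*}
are non-zero on $\cH^0$. On affine charts, the external product is the tensor product over the field $k$. So the external product of these two maps is non-zero on $\cH^0$. But it is the $(n,f)$-component of $x\circ(a\boxtimes a')=0$, a contradiction.
\end{proof}

The proof relied on the following form of Krull's intersection theorem.

\begin{lemma}\label{lem:krull}
Let $W$ be a reduced irreducible classical stack, and let $\mathfrak a\neq0$ and $I\neq\cO_W$ be quasi-coherent ideals. Then $\mathfrak a\not\subset I^m$ for $m\gg0$.
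\end{lemma}
\begin{proof}
Choose a smooth morphism $S\to W$ from a scheme, and a point $s\in S$ over the zero locus of $I$. The zero locus of $\mathfrak a$ is nowhere dense in $W$. Since $S\to W$ is open, its preimage is nowhere dense in $S$. Thus $\mathfrak a\cO_{S,s}\neq0$, while $\bigcap_mI^m\cO_{S,s}=0$.
\end{proof}

\begin{example}\label{ex:line}
The scheme $L_\kappa$ is obtained by gluing $\kappa$ copies of $\mathbb A^1$ along $\Gm$. It is smooth and irreducible with affine diagonal, and its origins form a discrete family. It satisfies the hypothesis on $\X$ in Theorem~\ref{thm:fail} when $\kappa\geq\aleph_0$, and the hypothesis on $\Y$ when $\kappa\geq\mathfrak b$.
\end{example}

\begin{example}\label{ex:prufer}
Here is an algebraic version of the Pr\"ufer surface. For $c\in\mathbb C$, put $y_c=(y-c)/t$. Let $\X$ be the union of the planes $\Spec\mathbb C[t,y_c]$, glued along $\Spec\mathbb C[t^{\pm1},y]$. It is smooth and irreducible. It is separated, because $t^{-1}=(y_c-y_{c'})/(c'-c)$ for $c\neq c'$. The origins of the planes form a discrete family of cardinality $2^{\aleph_0}\geq\mathfrak b$. By Theorem~\ref{thm:fail}, the functor \eqref{intro:T} is not full for $\Y=\X$.
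\end{example}

\section{Dualizability and 1-affineness}
Here we prove Theorem~\ref{intro:crit} and apply it to moduli stacks of bundles.

\subsection{The criterion}
\begin{thm}\label{thm:crit}
For any stack $\X$, the conditions (1)--(6) of Theorem~\ref{intro:crit} are equivalent.
\end{thm}
\begin{proof}
(1)$\Rightarrow$(2). Let $W$ be a quasi-compact closed subset, and choose a quasi-compact open substack $U'\supset W$. Let $\Coh_W(U')$ be the category of coherent complexes supported on $W$. An object $M\in\Coh_W(U')$ extends by zero to $\X=U'\cup(\X\setminus W)$. By Zariski descent, $\Hom(M,A)=\Hom_{U'}(M,A|_{U'})$ for all $A\in\IndCoh(\X)$. So $M$ is compact.

Suppose that $A$ is right orthogonal to all these objects, and let $U$ be a quasi-compact open substack. By Lemma~\ref{lem:top}, we may take $W$ to be the closure of $U$. By Lemma~\ref{lem:supp} below, $A|_{U'}$ is a push-forward from $U'\setminus W$. This open substack does not meet $U$, so $A|_U=0$. Hence $A=0$.

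(2)$\Rightarrow$(3) is clear, (3)$\Rightarrow$(4) follows from \eqref{eq:retract}, and (4)$\Rightarrow$(6) is part of Theorem~\ref{thm:known}.

(5)$\Rightarrow$(6). Apply the unit of the adjunction $(\Loc,\mathbf\Gamma)$ to the free module $\QCoh(\X)\otimes\QCoh(\Y)$. The result is the functor
\begin{align*}
\QCoh(\X)\otimes\QCoh(\Y)\to\lim_{S\to\X}\QCoh(S)\otimes\QCoh(\Y)=\QCoh(\X\times\Y).
\end{align*}
It is an equivalence if $\X$ is $1$-affine.

(6)$\Rightarrow$(1). Apply Theorem~\ref{thm:fail} with $\Y=L_{\mathfrak b}$.

(1)$\Rightarrow$(5). Put $\cC=\QCoh(\X)$. For a quasi-compact open substack $j\colon U\hookrightarrow\X$, let $\cA_U=j_*\cO_U$. This is an idempotent algebra, and $\QCoh(U)=\Mod_{\cA_U}(\cC)$. For a $\cC$-module $\cM$, put
\begin{align*}
\cM_U=\cM\otimes_\cC\QCoh(U)=\Mod_{\cA_U}(\cM)\subset\cM.
\end{align*}
Every map from an affine scheme to $\X$ factors through some $U$. By Theorem~\ref{thm:known}~(3), an object of $\ShvCat(\X)$ is therefore a compatible system $(\cN_U)$ of $\QCoh(U)$-modules. In these terms $\Loc(\cM)=(\cM_U)$ and $\mathbf\Gamma((\cN_U))=\lim_U\cN_U$. The counit is an equivalence for every stack $\X$, because
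\begin{align*}
\Mod_{\cA_U}\Big(\lim_{U'\supset U}\cN_{U'}\Big)=\lim_{U'\supset U}\Mod_{\cA_U}(\cN_{U'})=\cN_U.
\end{align*}
It remains to prove that $\Loc$ is conservative when (1) holds.

For a quasi-compact closed subset $W$, let $e_W$ be the fiber of the map from $\cO_\X$ to the push-forward of $\cO_{\X\setminus W}$. We have $e_W\otimes e_{W'}=e_W$ for $W\subset W'$. We also have $e_W|_U=\cO_U$ whenever $U\subset W$. So Lemma~\ref{lem:top} gives $\colim_We_W=\cO_\X$.

Let $e_W\cM\subset\cM$ be the essential image of $e_W\otimes-$. Then the functor
\begin{align}\label{eq:W}
\cM\to\lim_We_W\cM,\qquad m\mapsto(e_W\otimes m)_W
\end{align}
is an equivalence. Indeed, the two identities for $e_W$ show that its left adjoint $(m_W)\mapsto\colim_Wm_W$ is an inverse.

If $U\supset W$, the map $e_W\to\cA_U\otimes e_W$ is an isomorphism, as one checks on $U$ and on $\X\setminus W$. Hence $e_W\cM=e_W\cM_U$. A $\cC$-linear functor which induces an equivalence on every $\cM_U$ thus induces one on every $e_W\cM$. By \eqref{eq:W} it is an equivalence.
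\end{proof}

\subsection{Moduli stacks of bundles and Higgs bundles}
Let $G$ be a connected reductive group, and fix a smooth connected projective curve. The stack $\Bun_G$ is smooth with affine diagonal, and the Harder--Narasimhan stratification shows that it is $\sigma$-quasi-compact. Its connected components $\Bun_G(\chi)$ are indexed by $\chi\in\pi_1(G)$. The derived stack $\Hig_G(\chi)$ is the cotangent stack of $\Bun_G(\chi)$. It is quasi-smooth, and it is affine over $\Bun_G(\chi)$. So both are $\sigma$-quasi-compact stacks in our sense.

\begin{cor}\label{cor:bun}
Assume that $G$ is not a torus, and let $\X$ be $\Bun_G(\chi)$ or $\Hig_G(\chi)$. Then $\X$ satisfies none of the conditions of Theorem~\ref{intro:crit}. However, \eqref{intro:T} is an equivalence for every $\sigma$-quasi-compact stack $\Y$.
\end{cor}
\begin{proof}
The stack $\Bun_G(\chi)$ is smooth and connected, hence irreducible. Choose a coweight $\lambda$ in the class $\chi$, and a root $\alpha$. Let $E_m$ be a $G$-bundle induced from a bundle of degree $\lambda+m\alpha^\vee$ for the maximal torus. Then $E_m$ lies in $\Bun_G(\chi)$, and its adjoint bundle has a line bundle summand of degree $\langle\alpha,\lambda\rangle+2m$. So $h^0(\mathrm{ad}\,E_m)$ is unbounded, and $\Bun_G(\chi)$ is not quasi-compact.

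The zero section identifies the topological space of $\Bun_G(\chi)$ with a closed subset of $\Hig_G(\chi)$. Thus condition (1) fails in both cases, and Theorem~\ref{thm:crit} applies. The last assertion is Theorem~\ref{thm:kun}.
\end{proof}

\begin{remark}
Imposing a singular support condition does not restore dualizability. Any presentable subcategory of $\IndCoh(\X)$ which is closed under colimits and contains the image of $\Xi$ has $\QCoh(\X)$ as a retract. This applies to ind-coherent sheaves with nilpotent singular support on $\Hig_G(\chi)$.
\end{remark}

\section{Some complementary results}
This section contains the postponed lemmas and the proof of Theorem~\ref{intro:fail}~(2).

\subsection{Proof of Lemma~\ref{lem:ext}}\label{subsec:ext}
The argument is the standard one of Thomason and Neeman, see~\cite{Nee}. It uses the following well-known fact.

\begin{lemma}\label{lem:supp}
Let $j\colon U\hookrightarrow U'$ be an open immersion of quasi-compact stacks, with complement $Z$. Then the kernel of $j^*$ on $\IndCoh(U')$ is generated by $\Coh_Z(U')$.
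\end{lemma}
\begin{proof}
The kernel is generated by the objects $\fib(M\to j_*j^*M)$, where $M$ is a coherent sheaf in degree zero. These objects are cohomologically bounded, and their cohomology sheaves are quasi-coherent and supported on $Z$. Each such sheaf is the filtered union of its coherent subsheaves~\cite[Proposition~15.4]{LMB}. This union is also the colimit in $\IndCoh(U')$, since the t-structure is compatible with filtered colimits.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ext}]
First let $\X=U'$ be quasi-compact. Suppose that $M=j^*M_1$ with $M_1\in\Coh(U')$. The given map corresponds to a map $M_1\to j_*j^*A$. The cone $K$ of $A\to j_*j^*A$ lies in the kernel of $j^*$. By Lemma~\ref{lem:supp} and the compactness of $M_1$, the composition $M_1\to K$ factors through an object $N\in\Coh_Z(U')$. Put $P=\fib(M_1\to N)$. Then $P|_U\simeq M$, and $P\to j_*j^*A$ lifts to the required map $P\to A$.

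It follows that the objects of $\Coh(U)$ which extend to $\Coh(U')$ are closed under cones. They include the coherent sheaves in degree zero~\cite[Corollaire~15.5]{LMB} and their shifts. So every object of $\Coh(U)$ extends, and the lemma holds for quasi-compact $\X$.

In general, choose an exhaustion of $\X$ which starts with $U$. Extend the given map from each open substack to the next, and glue by \eqref{eq:lim}.
\end{proof}

\subsection{Lines with many origins}
\begin{prop}\label{prop:lines}
For $\X=L_{\aleph_0}$ and $\Y=L_\kappa$, the functor \eqref{intro:T} is an equivalence if and only if $\kappa<\mathfrak b$.
\end{prop}
\begin{proof}
The case $\kappa\geq\mathfrak b$ is Example~\ref{ex:line}, so assume that $\kappa<\mathfrak b$. Write $T$ for the functor \eqref{intro:T} and $R$ for its right adjoint. Let $u$ and $v$ be the coordinates on $\X$ and $\Y$. Denote their origins by $0_n$ for $n\in\NN$ and $0_\alpha$ for $\alpha\in\kappa$.

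For $A\in\QCoh(\Y)$, the fiber of $A\to j_*(A|_{\Gm})$ is a locally finite sum of objects $A_\alpha$ supported at $0_\alpha$. For $g\in\NN^\kappa$, put $Q_g=\cO(-\sum_\alpha g(\alpha)0_\alpha)$. Each cohomology class of $A_\alpha$ is killed by a power of $v$. Hence $\colim_g\prod_\alpha\Hom(Q_g,A_\alpha)=0$, and by \eqref{eq:sumprod} the system $(Q_g)$ is a presentation of $\Gamma(\Gm,-)$. Define $(P_f)_{f\in\NN^\NN}$ on $\X$ in the same way. The skyscraper sheaves $k_n$ and $k_\alpha$ at the origins are compact, so they corepresent functionals.

The functor $T$ is conservative. Indeed, let $\cD'\subset\QCoh(\Y)$ be either the subcategory of objects vanishing on $\Gm$, or the image of $j_*$. It is a compactly generated retract of $\QCoh(\Y)$. Hence $\QCoh(\X)\otimes\cD'=\lim_U\QCoh(U)\otimes\cD'$, and $T$ is conservative on this subcategory. Every object is canonically an extension of objects of these two subcategories, and $T$ respects this decomposition.

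It remains to prove that $TRH\to H$ is an isomorphism. Consider the functionals $\Gamma(\Gm,-)$ and $\Hom(k_n,-)$ on $\X$, and their analogues on $\Y$. Their tensor products factor through $T$, and the resulting functionals on $\QCoh(\X\times\Y)$ are jointly conservative. We compute their values on $TRH$ by Lemma~\ref{lem:formula}~(2).

Suppose first that one factor is corepresented by a skyscraper sheaf, say $k_n$. Then $\Hom(k_n\boxtimes Q,H)=\Hom(Q,i^!H)$, where $i$ is the inclusion of $0_n\times\Y$. So the claim reduces to the presentations on $\Y$. The case of $k_\alpha$ is symmetric.

In the remaining case we must show that
\begin{align}\label{eq:lines}
\colim_{f,g}\Hom(P_f\boxtimes Q_g,H)\to\Gamma(\Gm\times\Gm,H)
\end{align}
is an isomorphism. Decomposing $H$ in both variables and using \eqref{eq:sumprod}, we may assume that $H$ has one of the following forms:
\begin{itemize}
\item a push-forward from $\Gm\times\Gm$;
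\item $\prod_nH_n$, where $H_n$ is the push-forward of an object on $\X\times\Gm$ supported on $0_n\times\Gm$, or the analogous product with $\X$ and $\Y$ exchanged;
\item $\prod_{n,\alpha}H_{n\alpha}$, where $H_{n\alpha}$ is supported at $(0_n,0_\alpha)$.
\end{itemize}
In the first case \eqref{eq:lines} is an isomorphism term by term. In the second case both sides vanish, by the one-variable argument above.

In the third case the right-hand side vanishes. A class on the left is represented by a family $(x_{n\alpha})$ of cohomology classes. Choose $a_\alpha(n)$ such that both $u^{a_\alpha(n)}$ and $v^{a_\alpha(n)}$ kill $x_{n\alpha}$. Since $\kappa<\mathfrak b$, some $f\in\NN^\NN$ eventually dominates every $a_\alpha$. For each $\alpha$, choose $g(\alpha)$ to be at least $a_\alpha(n)$ for the finitely many $n$ with $f(n)<a_\alpha(n)$. Then $u^{f(n)}v^{g(\alpha)}x_{n\alpha}=0$ for all $n$ and $\alpha$. So the class vanishes in the colimit.
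\end{proof}

\begin{thebibliography}{BZFN10}

\bibitem[BZFN10]{BFN}
D.~Ben-Zvi, J.~Francis, and D.~Nadler, \emph{Integral transforms and Drinfeld centers in derived algebraic geometry}, J. Amer. Math. Soc. \textbf{23} (2010), 909--966.

\bibitem[Bla10]{Bla}
A.~Blass, \emph{Combinatorial cardinal characteristics of the continuum}, Handbook of Set Theory, Springer, 2010, pp.~395--489.

\bibitem[DG13]{DG1}
V.~Drinfeld and D.~Gaitsgory, \emph{On some finiteness questions for algebraic stacks}, Geom. Funct. Anal. \textbf{23} (2013), 149--294.

\bibitem[DG15]{DG2}
V.~Drinfeld and D.~Gaitsgory, \emph{Compact generation of the category of D-modules on the stack of $G$-bundles on a curve}, Camb. J. Math. \textbf{3} (2015), 19--125.

\bibitem[Efi]{Efi}
A.~I. Efimov, \emph{K-theory and localizing invariants of large categories}, arXiv:2405.12169.

\bibitem[Gai15]{Gai}
D.~Gaitsgory, \emph{Sheaves of categories and the notion of 1-affineness}, Contemp. Math., vol.~643, Amer. Math. Soc., 2015, pp.~127--225.

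\bibitem[GR17]{GR}
D.~Gaitsgory and N.~Rozenblyum, \emph{A study in derived algebraic geometry. Vol.~I}, Math. Surveys Monogr., vol.~221, Amer. Math. Soc., 2017.

\bibitem[LMB00]{LMB}
G.~Laumon and L.~Moret-Bailly, \emph{Champs alg\'ebriques}, Springer, 2000.

\bibitem[Lur]{HA}
J.~Lurie, \emph{Higher Algebra}, 2017.

\bibitem[Nee92]{Nee}
A.~Neeman, \emph{The connection between the K-theory localization theorem of Thomason, Trobaugh and Yao and the smashing subcategories of Bousfield and Ravenel}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{25} (1992), 547--566.

\bibitem[PT]{PT}
T.~P\u adurariu and Y.~Toda, \emph{The Dolbeault geometric Langlands conjecture via limit categories}, arXiv preprint, 2025.

\bibitem[Ste]{Ste}
G.~Stefanich, \emph{Dualizability of derived categories of algebraic stacks}, arXiv preprint, 2025.

\end{thebibliography}

\end{document}
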